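\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand\C{\mathbb C}\newcommand\R{\mathbb R}\newcommand\Z{\mathbb Z}
\newcommand\B{\mathcal B}\newcommand\K{\mathcal K}\newcommand\LL{\mathcal L}
\newcommand\W{\mathcal W}\newcommand\I{\mathcal I}\newcommand\NT{\mathcal{NT}}
\newcommand\Tr{\operatorname{Tr}}\newcommand\Ind{\operatorname{Ind}}
\newcommand\Per{\operatorname{Per}}\newcommand\KMS{\operatorname{KMS}}

\begin{document}

\title{KMS states on Nica-Toeplitz C$^*$-algebras beyond gauge-invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

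\begin{abstract}
Let $X$ be a compactly aligned product system over a right LCM monoid $P$. For any quasi-free dynamics on $\NT(X)$ we show that all KMS$_\beta$-states, gauge-invariant or not, correspond bijectively to the families of functionals on the spaces $\K(X_q,X_p)$ that satisfy one linear equation for each pair $(p,q)$ and a system of inequalities. The theorem of Afsar, Larsen and Neshveyev is the case of diagonal families. When $P$ embeds into a group and the dynamics is of gauge type, the KMS-states extending a given trace on the coefficient algebra are parametrized by invariant fields of traces on twisted group algebras. For right-angled Artin monoids, in particular for $\Z^n_+$, the extremal KMS-states are classified by an extremal trace and a character of its periodicity group, which we compute from an eigenvalue problem for twisted transfer operators. No finiteness or commutativity assumptions on $X$ are needed. We also show that the inequalities indexed by atoms do not suffice for all Artin monoids.
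\end{abstract}

\maketitle

\section*{Introduction}

For a C$^*$-algebra built from a Fock module, one hopes to read off the equilibrium states from the coefficient algebra. Laca and Neshveyev~\cite{LN} did this for a single C$^*$-correspondence. For product systems the basic result is due to Afsar, Larsen and Neshveyev~\cite[Theorem~5.1]{ALN}. Let $(G,P)$ be a quasi-lattice ordered group and $X$ a compactly aligned product system over $P$ with $X_e=A$, and let the dynamics on $\NT(X)$ be given by a homomorphism $N\colon P\to(0,+\infty)$. Their theorem says that restriction to $A$ is a bijection from the \emph{gauge-invariant} KMS$_\beta$-states onto the tracial states $\tau$ such that
\begin{equation}\label{eq:ALN}
\tau^J:=\sum_{K\subset J}(-1)^{|K|}N(q_K)^{-\beta}F_{q_K}\tau\ge0\quad\text{for all finite}\ J\subset P.\tag{$*$}
\end{equation}
Here $q_K$ is the least upper bound of $K$ and $F_p$ is induction of traces by $X_p$. Gazdag, Laca and Larsen~\cite{GLL} extended this to right LCM monoids, again for gauge-invariant states.

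The remaining KMS-states cannot be told apart on $A$. They have been studied mainly in the presence of a groupoid model, where Neshveyev's theorem~\cite{N} and its version for singly generated Fell bundles~\cite{AS} apply. Complete answers are known for finite higher-rank graphs, by an Huef--Laca--Raeburn--Sims~\cite{HLRS} and Christensen~\cite{C}, and there is a uniqueness criterion for right LCM semigroup algebras~\cite{NS}. For general coefficient algebras, \cite[Sections~7--8]{ALN} gives sufficient conditions for the absence of such states. Kakariadis~\cite[Theorem~C]{K} reduces the problem for finite rank systems over $\Z^n_+$ to the KMS-states of infinite type on certain subalgebras. Christensen and Thomsen~\cite{CT}, building on Ursu~\cite{U}, translate it for a wide class of flows into the problem of finding equivariant completely positive maps on the whole algebra. This leaves two questions:
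\begin{itemize}
\item[(1)] What replaces $\tau$ and \eqref{eq:ALN} when gauge-invariance is dropped?
\item[(2)] What is the set of KMS-states extending a given $\tau$, and can it be computed from $X$?
\end{itemize}

We answer (1) for all right LCM monoids and all quasi-free dynamics. For (2) we give a structural answer when $P$ embeds into a group, and an explicit one for right-angled Artin monoids.

\smallskip

After the preliminary Section~\ref{sec:prelim}, we show in Section~\ref{sec:states} that a state on $\NT(X)$ is the same as a family of functionals $\Phi_{p,q}$ on $\K(X_q,X_p)$ satisfying a matrix form of \eqref{eq:ALN}.

Section~\ref{sec:general} contains the first main result, Theorem~\ref{thm:main}. The state is KMS if and only if, for each pair $(p,q)$, the functional $\Phi_{p,q}$ is an explicit transform of $\Phi_{q',p'}$, where $pp'=qq'$ is a least common multiple. These equations are a small part of the KMS-condition, and we obtain the rest from a recurrence argument. For diagonal families we recover the theorems of \cite{ALN} and \cite{GLL}.

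In Section~\ref{sec:fibres} we attach to $\tau$ a field of subgroups of $G$ with $2$-cocycles and identify the KMS-states extending $\tau$ with the invariant fields of traces on the twisted group algebras. The method is that of \cite{U,CT}, and the answer has the form found in \cite{N} for groupoids.

Section~\ref{sec:Artin} contains the second main result, Theorems~\ref{thm:torus} and~\ref{thm:Artin}. For a right-angled Artin monoid and any $X$, $N$ and $\beta$, the extremal KMS$_\beta$-states correspond to the pairs $(\tau,\chi)$, where $\tau$ is extremal among the solutions of \eqref{eq:ALN} and $\chi$ is a character of a group $\Per(\tau)$. Parametrizations of this shape are known for graphs and for abelian gradings \cite{HLRS,C0,C,CT}. The main point is that we compute $\Per(\tau)$ from $X$ and $\tau$. For $P=\Z^n_+$ it consists of the degrees in which the twisted transfer operators have a suitable common eigenvector, see Corollary~\ref{cor:abelian}.

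Section~\ref{sec:examples} gives three examples. The last one answers in the negative the question from~\cite{GLL} whether, for every Artin monoid, it suffices to impose \eqref{eq:ALN} for sets $J$ of atoms.

\section{Preliminaries}\label{sec:prelim}

\subsection{Monoids}

Throughout, $P$ is a right LCM monoid: it is left cancellative, and the intersection of two principal right ideals is principal or empty. Nontrivial units are allowed. For a finite set $K\subset P$, let $q_K$ be a generator of $\bigcap_{r\in K}rP$, with $q_\emptyset=e$. Terms involving $q_K$ are omitted if this intersection is empty. Let $\B_P$ be the algebra of sets generated by the principal right ideals, and put $\Omega_J=P\setminus\bigcup_{r\in J}rP$. The characteristic functions of distinct principal right ideals are linearly independent: evaluate a relation at a generator of a maximal ideal occurring in it.

Call a generating set $S$ of $P$ \emph{stable} if for all $s,t\in S$ the set $s^{-1}(tP)=\{r\mid sr\in tP\}$ is $\emptyset$, $P$, or $t'P$ with $t'\in S$. The set $S=P$ is stable, and so is the standard generating set of a right-angled Artin monoid. By~\cite{DDH}, every finitely generated Artin monoid has a finite generating set closed under right divisors and existing right LCMs, and such a set is stable. The next lemma is the argument of \cite[Lemma~9.3]{ALN}, see also~\cite{GLL}.

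\begin{lemma}\label{lem:sets}
If $S$ is stable, then every set in $\B_P$ is a finite disjoint union of sets $r\Omega_J$ with $r\in P$ and $J\subset S$ finite.
\end{lemma}

\begin{proof}
By induction on the length of $a\in P$, the set $a^{-1}(tP)$ is $\emptyset$, $P$ or $t'P$ with $t'\in S$, for each $t\in S$. If $ra=r'a'$ generates $rP\cap r'P$, then $r\Omega_J\cap r'\Omega_{J'}=ra(a^{-1}\Omega_J\cap a'^{-1}\Omega_{J'})$. So the sets in question, together with $\emptyset$, are closed under intersections. It remains to note that $rP=r\Omega_\emptyset$ and $P\setminus s_1\cdots s_nP=\bigsqcup_is_1\cdots s_{i-1}\Omega_{\{s_i\}}$.
\end{proof}

\subsection{Product systems and kernels}

We fix a compactly aligned product system $X$ of essential C$^*$-correspondences over $P$, with $X_e=A$. For the definitions see \cite[Section~1]{ALN} and~\cite{KL}. We regard $X_p$ as a subspace of $\NT(X)$. The products $\xi\eta^*$, with $\xi\in X_p$ and $\eta\in X_q$, span a dense subspace, and $\theta_{\xi,\eta}\mapsto\xi\eta^*$ extends to a contraction on $\K(X_q,X_p)$. An approximate unit of $A$ is one for $\NT(X)$. Approximate units of $\K(X_r)$ will be of the form $u_i=\sum_{\lambda\in\Lambda_i}\theta_{\lambda,\lambda}$, and $\lim\sum_\lambda$ stands for $\lim_i\sum_{\lambda\in\Lambda_i}$.

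For $T\in\LL(X_q,X_p)$, let $\ell(T)$ be the operator on the Fock module $\bigoplus_rX_r$ that equals $T\otimes1\colon X_{qt}\to X_{pt}$ on $X_{qt}$ and vanishes on $X_r$ for $r\notin qP$. Put $\W_{p,q}=\ell(\LL(X_q,X_p))$. If $T'\in\LL(X_s,X_r)$, then
\begin{equation}\label{eq:product}
\ell(T)\ell(T')=\ell\big((T\otimes1_a)(T'\otimes1_b)\big)\quad\text{if}\ qa=rb\ \text{generates}\ qP\cap rP,
\end{equation}
and the product is zero if $qP\cap rP=\emptyset$. Hence $\W=\sum_{p,q}\W_{p,q}$ is a unital $*$-algebra, cf.~\cite{KL}. We have $\ell(T\otimes1_u)=\ell(T)$ for units $u$. If $q$ runs through one generator of each principal right ideal, then the sum $\sum_{p,q}\W_{p,q}$ is direct. Indeed, given a relation, restrict it to $X_q$ for a maximal ideal $qP$ occurring in it.

We identify $\xi\in X_p$ with its creation operator in $\W_{p,e}$, so that $\xi\eta^*=\ell(\theta_{\xi,\eta})$, and we put $X^+=\sum_pX_p\subset\W$. Writing $L_\xi$ for the maps $\lambda\mapsto\xi\lambda$ between fibres, we have $\eta^*\xi=\ell(L_\eta^*L_\xi)$ if $pp'=qq'$ generates $pP\cap qP$. The operator $L_\eta^*L_\xi\colon X_{p'}\to X_{q'}$ is compact by compact alignment. For $\Omega\in\B_P$, the projection $f_\Omega$ onto $\bigoplus_{r\in\Omega}X_r$ lies in $\W$. We write $f_r=f_{rP}=\ell(1_{X_r})$, so that $f_{\Omega_J}=\sum_{K\subset J}(-1)^{|K|}f_{q_K}$.

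A bounded functional on $\K(X_q,X_p)$ has a unique extension to $\LL(X_q,X_p)$ that is strictly continuous on bounded sets, as one sees in $\LL(X_q\oplus X_p)=M(\K(X_q\oplus X_p))$. We use this extension without comment.

\begin{definition}
A \emph{kernel} is a family $\Phi=(\Phi_{p,q})_{p,q\in P}$ of bounded functionals on $\K(X_q,X_p)$ such that $\Phi_{pu,qu}(T\otimes1)=\Phi_{p,q}(T)$ for all units $u$.
\end{definition}

A kernel defines a linear functional on $\W$, also denoted by $\Phi$. By \eqref{eq:product}, for $b_1,b_2\in\W$ the functional $T\mapsto\Phi(b_1\ell(T)b_2)$ is strictly continuous on bounded sets. So identities between such functionals need only be checked for $T=\theta_{\xi,\eta}$, with $\xi$ in a dense set. Also, with $\lambda\in X_r$,
\begin{equation}\label{eq:insert}
\Phi(b_1f_{r\Omega}b_2)=\lim\sum_\lambda\Phi(b_1\lambda f_\Omega\lambda^*b_2)\quad\text{for}\ \Omega\in\B_P.
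\end{equation}

\subsection{Dynamics and traces}

A time evolution $\sigma$ on $\NT(X)$ is \emph{quasi-free} if it leaves every $X_p$ invariant. We fix $\beta\in\R$, and for an entire vector $\xi\in X_p$ we write $\tilde\xi=\sigma_{i\beta}(\xi)\in X_p$. Entire vectors are dense in $X_p$. A state is KMS$_\beta$ if $\phi(ab)=\phi(b\sigma_{i\beta}(a))$ for entire $a$. For $\beta=0$ this means that it is tracial.

The dynamics is of \emph{gauge type} if $\sigma_t(\xi)=N(p)^{it}\xi$ on $X_p$ for a homomorphism $N\colon P\to(0,+\infty)$. We then put $w=N^{-\beta}$, so that $\tilde\xi=w(p)\xi$.

For a finite positive trace $\tau$ on $A$, the induced trace on $\LL(X_p)$ is $\Tr^p_\tau(T)=\lim\sum_\lambda\tau(\langle\lambda,T\lambda\rangle)$, and $F_p\tau$ is its restriction to $A$. If $F_q\tau$ is finite, then $\Tr^{pq}_\tau(T\otimes1)=\Tr^p_{F_q\tau}(T)$, see \cite[Section~1]{LN}. We denote by $T_\beta(A)$ the convex set of tracial states $\tau$ such that all $F_p\tau$ are finite, $w(u)F_u\tau=\tau$ for all units $u$, and \eqref{eq:ALN} holds.

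\section{States on Nica-Toeplitz algebras}\label{sec:states}

Fix a stable generating set $S$. The following is a product system form of the argument behind Li's Brehmer-type dilation theorem~\cite{Li}.

\begin{proposition}\label{prop:states}
The formula $\Phi_{p,q}(\theta_{\xi,\eta})=\phi(\xi\eta^*)$ defines a bijection between the states $\phi$ on $\NT(X)$ and the kernels $\Phi$ such that $\Phi_{e,e}$ is a state on $A$ and
\begin{equation}\label{eq:pos}
\sum_{K\subset J}(-1)^{|K|}\sum_{j,k=1}^n\Phi_{p_jq_K,\,p_kq_K}(\theta_{\xi_j,\xi_k}\otimes1)\ge0
\end{equation}
for all finite $J\subset S$ and all $\xi_1\in X_{p_1},\dots,\xi_n\in X_{p_n}$. Such a kernel is positive on $\W$, and it agrees with $\phi$ on all products of elements of $X$ and their adjoints.
\end{proposition}

The left side of \eqref{eq:pos} is $\Phi(xf_{\Omega_J}x^*)$ for $x=\sum_j\xi_j\in X^+$.

\begin{proof}
Let $\phi$ be a state with GNS-triple $(H,\pi,v)$, and let $\bar f_r$ be the projection onto the closed span of $\pi(X_r)H$. It depends only on $rP$, and it is the strong limit of the image of an approximate unit of $\K(X_r)$. Nica covariance therefore gives $\bar f_r\bar f_s=\bar f_t$ if $rP\cap sP=tP$, and $\bar f_r\bar f_s=0$ if $rP\cap sP=\emptyset$. By strict continuity,
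$$
\Phi_{pr,qr}(\theta_{\xi,\eta}\otimes1)=(\pi(\xi)\bar f_r\pi(\eta)^*v,v).
$$
As $\bar f_r=1$ for units $r$, the family $\Phi$ is a kernel. The left side of \eqref{eq:pos} equals $\|\prod_{r\in J}(1-\bar f_r)\pi(x)^*v\|^2$. Clearly $\Phi_{e,e}$ is a state and $\Phi$ determines $\phi$.

Conversely, let $\Phi$ be a kernel as in the statement. Take $b=\sum_j\ell(T_j)$ with $T_j\in\LL(X_{s_j},X_{p_j})$. By Lemma~\ref{lem:sets}, $P$ is a finite disjoint union of nonempty sets $r\Omega_J$, $J\subset S$, each of which is contained in or disjoint from every $s_jP$. Such a set contains $r$. For $\lambda\in X_r$ we therefore have
$$
b\lambda f_{\Omega_J}=x_\lambda f_{\Omega_J},\quad\text{where}\quad x_\lambda=\sum_{j:\,r\in s_jP}(T_j\otimes1)\lambda\in X^+.
$$
By \eqref{eq:insert}, $\Phi(bf_{r\Omega_J}b^*)=\lim\sum_\lambda\Phi(x_\lambda f_{\Omega_J}x_\lambda^*)\ge0$. Summing over the partition gives $\Phi(bb^*)\ge0$.

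For $T\in\LL(X_q,X_p)$, the element $\|T\|^2-\ell(T)^*\ell(T)=\|T\|^2(1-f_q)+\ell(\|T\|^2-T^*T)$ is a sum of hermitian squares in $\W$. So the GNS-representation of $(\W,\Phi)$ is by bounded operators and is contractive on each $\W_{p,q}$. By \eqref{eq:product} its restriction to $X$ is Nica covariant, hence it defines a representation of $\NT(X)$. The cyclic vector gives a state that agrees with $\Phi$ on products of elements of $X$ and their adjoints.
\end{proof}

\section{KMS-states on Nica-Toeplitz algebras: the general case}\label{sec:general}

\begin{theorem}\label{thm:main}
Let $P$ be a right LCM monoid with a stable generating set $S$, let $X$ be a compactly aligned product system over $P$, let $\sigma$ be a quasi-free dynamics on $\NT(X)$, and let $\beta\in\R$. Then $\phi\mapsto\Phi$ is an affine bijection between the set of all $\sigma$-KMS$_\beta$-states on $\NT(X)$ and the set of kernels $\Phi$ such that $\Phi_{e,e}$ is a state, \eqref{eq:pos} holds for all finite $J\subset S$, and
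\begin{equation}\label{eq:rev}
\Phi_{p,q}(\theta_{\xi,\eta})=\begin{cases}\Phi_{q',p'}(L_\eta^*L_{\tilde\xi}),&\text{if}\ pp'=qq'\ \text{generates}\ pP\cap qP,\\0,&\text{if}\ pP\cap qP=\emptyset,\end{cases}
\end{equation}
for all $p,q\in P$, all entire $\xi\in X_p$ and all $\eta\in X_q$.
\end{theorem}

In $\W$, equation \eqref{eq:rev} reads $\Phi(\xi\eta^*)=\Phi(\eta^*\tilde\xi)$. For special monoids and $X_p=\C$, criteria of this kind appear in \cite[Section~4]{BLRS}. In general one cannot deduce the KMS-condition by repeatedly commuting generators, since the process need not terminate. We use two lemmas instead.

\begin{lemma}\label{lem:scaling}
If a kernel $\Phi$ satisfies \eqref{eq:rev}, then
\begin{itemize}
\item[(i)] $\Phi(\zeta b\lambda^*)=\Phi(b\lambda^*\tilde\zeta)$ for all $b\in\W$ and $\zeta,\lambda\in X_r$ with $\zeta$ entire;
\item[(ii)] $\Phi(bf_p)=\Phi(b)$ for all $b\in\W_{p,q}$.
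\end{itemize}
\end{lemma}

\begin{proof}
In both parts we may assume that $b=\xi\eta^*$, with $\xi\in X_p$ entire and $\eta\in X_q$. For (i), put $a=\lambda^*\tilde\zeta\in A$. Applying \eqref{eq:rev} twice we get
$$
\Phi(\zeta\xi(\lambda\eta)^*)=\Phi(\eta^*a\tilde\xi)=\Phi((a^*\eta)^*\tilde\xi)=\Phi(\xi\eta^*a).
$$
For (ii), use \eqref{eq:insert} and (i), with $\lambda\in X_p$:
$$
\Phi(bf_p)=\lim\sum_\lambda\Phi(\xi(\eta^*\lambda)\lambda^*)=\lim\sum_\lambda\Phi(\eta^*\lambda\lambda^*\tilde\xi)=\Phi(\eta^*\tilde\xi)=\Phi(b).\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:centralizer}
If a kernel $\Phi$ is positive on $\W$ and satisfies \eqref{eq:rev}, then $\Phi(f_rb)=\Phi(bf_r)$ for all $r\in P$ and $b\in\W$.
\end{lemma}

\begin{proof}
Let $b\in\W_{p,q}$, and define a finitely additive measure on $\B_P$ by $m(\Omega)=\Phi(bf_\Omega)$. Since $|m(\Omega)|^2\le\Phi(bf_\Omega b^*)\Phi(f_\Omega)$, its total variation $|m|$ is a finite finitely additive measure.

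Let $g\colon qP\to pP$ be the bijection $qt\mapsto pt$, and write $g(\Omega)$ for $g(\Omega\cap qP)$. If $I$ is a principal right ideal, then either $bf_I=0$ and $g(I)=\emptyset$, or $I\cap qP=qtP$, $bf_I\in\W_{pt,qt}$ and $g(I)=ptP$. By Lemma~\ref{lem:scaling}(ii), in both cases
$$
m(I)=m(I\cap g(I)).
$$
The map $I\mapsto I\cap g(I)$ preserves intersections. By linear independence it extends to a multiplicative linear map on the span of the functions $\chi_I$. It thus defines a map $\Theta\colon\B_P\to\B_P$ that preserves disjoint unions and satisfies $m\circ\Theta=m$. It follows that $|m|(\Omega)\le|m|(\Theta\Omega)$ for all $\Omega$. As
$$
|m|(P)=|m|(\Omega)+|m|(P\setminus\Omega)\le|m|(\Theta\Omega)+|m|(\Theta(P\setminus\Omega))\le|m|(P),
$$
equality holds for all $\Omega$. In particular, $|m|(I\setminus g(I))=0$ for every principal right ideal $I$.

Now take $I=g^{-1}(rP)$, which is principal or empty. Then $f_rb=bf_I$ and $g(I)\subset rP$, so
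$$
\Phi(f_rb(1-f_r))=m(I\setminus rP)=0.
$$
Applying this to $b^*$ and taking conjugates we get $\Phi((1-f_r)bf_r)=0$. Hence $\Phi(f_rb)=\Phi(f_rbf_r)=\Phi(bf_r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:states}, we have to show that a state $\phi$ is KMS$_\beta$ if and only if its kernel satisfies \eqref{eq:rev}. Necessity is clear. Assume \eqref{eq:rev}, and take an entire $\zeta\in X_r$ and $b\in\W$. By the two lemmas and \eqref{eq:insert},
$$
\Phi(\zeta b)=\Phi(f_r\zeta b)=\Phi(\zeta bf_r)=\lim\sum_\lambda\Phi(\zeta(b\lambda)\lambda^*)=\lim\sum_\lambda\Phi(b\lambda\lambda^*\tilde\zeta)=\Phi(b\tilde\zeta).
$$
Hence $\phi(\zeta b)=\phi(b\sigma_{i\beta}(\zeta))$ for all $b\in\NT(X)$. Replacing $\zeta$ by $\sigma_{-i\beta}(\zeta)$ and taking conjugates, we get $\phi(\zeta^*b)=\phi(b\sigma_{i\beta}(\zeta^*))$. The KMS-identity therefore holds on the $*$-algebra generated by the entire vectors, which is dense and $\sigma$-invariant.
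\end{proof}

Call a state \emph{gauge-invariant} if its kernel is diagonal, that is, $\Phi_{p,q}=0$ for $p\ne q$. This case of the theorem is the result of \cite{ALN} and \cite{GLL}.

\begin{corollary}\label{cor:diagonal}
Assume $P$ is also right cancellative and $\sigma$ is of gauge type. Then every KMS$_\beta$-state restricts to an element of $T_\beta(A)$, and every $\tau\in T_\beta(A)$ extends to a unique gauge-invariant KMS$_\beta$-state $\psi_\tau$.
\end{corollary}

\begin{proof}
Take $S=P$ and put $\tau=\Phi_{e,e}$. For $p=q$, equation \eqref{eq:rev} says that $\tau$ is a trace and $\Phi_{p,p}=w(p)\Tr^p_\tau$. On the diagonal, the condition on units becomes $w(u)F_u\tau=\tau$, and we have
\begin{equation}\label{eq:diag}
\Phi(\xi f_{\Omega_J}\xi^*)=w(p)\,\tau^J(\langle\xi,\xi\rangle)\quad\text{for}\ \xi\in X_p.
\end{equation}
This gives the first claim and uniqueness. If $p\ne q$, then $p'\ne q'$ and $pr\ne qr$ by right cancellation. So for $\tau\in T_\beta(A)$ the diagonal kernel $(w(p)\Tr^p_\tau)_p$ satisfies \eqref{eq:rev}, and \eqref{eq:pos} follows from \eqref{eq:diag}.
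\end{proof}

\section{KMS-states extending a given trace}\label{sec:fibres}

From now on $P$ is a submonoid of a group $G$ and $\sigma$ is of gauge type. Replacing $G$ by $G\times(0,+\infty)$ if necessary, we assume that $N$ extends to $G$. Let $B_g\subset\NT(X)$ be the closed span of the elements $\xi\eta^*$ with $\xi\in X_p$, $\eta\in X_q$ and $pq^{-1}=g$. Then $B_gB_h\subset B_{gh}$ and $B_g^*=B_{g^{-1}}$. The KMS-condition reads $\phi(xb)=w(g)\phi(bx)$ for $x\in B_g$. It forces $\phi|_{B_g}=0$ if $w(g)\ne1$.

Fix $\tau\in T_\beta(A)$, and let $\KMS(\tau)$ be the set of KMS$_\beta$-states extending $\tau$. They all agree with $\psi=\psi_\tau$ on $B_e$. Let $(H,\pi,v)$ be the GNS-triple of $\psi$ and $M=\pi(\NT(X))''$. The vector $v$ is separating, and we also write $\psi$ for the state it defines on $M$. We often omit $\pi$.

The spaces $H_g=\overline{B_gv}$ are mutually orthogonal, and the modular operator $\Delta$ equals $w(g)$ on $H_g$. Let $Q_g$ be the projection onto $H_g$ and $M_g$ the weak closure of $\pi(B_g)$. Conjugation by the unitary $\sum_gQ_g\otimes\lambda_g$ on $H\otimes\ell^2(G)$ maps $x\otimes1$ to $x\otimes\lambda_g$ for $x\in M_g$. Slicing gives normal projections $E_g\colon M\to M_g$ with $E_g(x)v=Q_gxv$. Thus $M_g=\{x\in M\mid xv\in H_g\}$.

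Let $Z=C(Y)$ be the center of $M_e$, and put $C_g=M_g\cap M_e'$.

\begin{lemma}
There is a partial isometry $u_g\in C_g$ such that $C_g=Zu_g$ and $u_g^*u_g=u_gu_g^*=:z_g\in Z$.
\end{lemma}

\begin{proof}
If $c\in C_g$, then $c^*c$ and $cc^*$ lie in $Z$, so their supports commute with $c$ and hence coincide. The phase of $c$ is thus an element of $C_g$ with equal initial and final projections. Let $u_g$ be the sum of a maximal family of such partial isometries with orthogonal supports. By maximality, $c=cz_g=(cu_g^*)u_g$ for every $c\in C_g$, and $cu_g^*\in Z$.
\end{proof}

We take $u_e=1$. Since $u_gu_h\in C_{gh}$ and $u_g^*\in C_{g^{-1}}$, for every $y\in Y$ the formulas
$$
G_y=\{g\in G\mid z_g(y)=1\},\qquad\omega_y(g,h)=(u_gu_hu_{gh}^*)(y)
$$
define a subgroup of $G$ and a circle-valued $2$-cocycle on it. Let $\delta_g$ be the generators of the full twisted group algebra $C^*(G_y,\omega_y)$.

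A field $(t_y)_{y\in Y}$ of states on these algebras is \emph{continuous} if for every $g$ the function $t_g(y)=t_y(\delta_g)$, extended by zero off $z_g$, lies in $Z$. It is \emph{invariant} if the elements $c_g=t_g^*u_g$ satisfy
\begin{equation}\label{eq:inv}
c_{hgh^{-1}}x=xc_g\quad\text{for all}\ g,h\in G\ \text{and}\ x\in M_h.
\end{equation}
Taking $x=u_h$, we see that the states in an invariant field are tracial.

\begin{theorem}\label{thm:fibre}
The formula $\phi(x)=\psi(c_g^*x)$, $x\in B_g$, defines an affine bijection between the invariant continuous fields of tracial states on the algebras $C^*(G_y,\omega_y)$ and $\KMS(\tau)$.
\end{theorem}

\begin{proof}
\emph{Step 1.} We show that $\phi\in\KMS(\tau)$ has unique densities $c_k\in M_k$, with $\|c_k\|\le1$. If $w(k)\ne1$, take $c_k=0$. Assume $w(k)=1$. Since $\phi=\psi$ on $B_e$, the Cauchy--Schwarz inequality shows that there is a contraction $T$ on $H$ such that $TH_g\subset H_{gk^{-1}}$ and
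$$
(Txv,bv)=\phi(b^*x)\quad\text{for}\ x\in B_g,\ b\in B_{gk^{-1}}.
$$
It commutes with every $B_h$, so $T\in M'$. Let $J_\psi$ be the modular conjugation and put $c_k=J_\psi TJ_\psi\in M$. As $\Delta=1$ on $H_{k^{-1}}\ni Tv$, we have $c_kv=J_\psi\Delta^{-1/2}Tv=T^*v\in H_k$. So $c_k\in M_k$ and $\phi(x)=\psi(c_k^*x)$ on $B_k$. Uniqueness holds because $B_kv$ is dense in $H_k$.

\emph{Step 2.} For any elements $c_g\in M_g$, define $\bar\phi$ on the algebraic direct sum $\bigoplus_gM_g$ by $\bar\phi(x)=\psi(c_g^*x)$, $x\in M_g$. For $x\in B_h$ and $b\in B_{h^{-1}k}$ we have
$$
\bar\phi(xb)=\psi(c_k^*xb),\qquad w(h)\bar\phi(bx)=\psi(xc_{h^{-1}kh}^*b).
$$
So the KMS-identity for $\bar\phi$ is equivalent to $c_k^*x=xc_{h^{-1}kh}^*$ for all $x\in M_h$. This is the adjoint of \eqref{eq:inv}. For $h=e$ it says that $c_k\in C_k$, so $c_k=t_k^*u_k$ with $t_k=c_k^*u_k\in Z$.

\emph{Step 3.} Assume \eqref{eq:inv} and $c_e=1$. We claim that $\bar\phi$ is positive if and only if all the functionals $t_y$ are positive. For a finite sum $x=\sum_gx_g$,
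$$
\bar\phi(x^*x)=\sum_{g,h}\psi(x_g^*c_{hg^{-1}}^*x_h).
$$
This is continuous in the vectors $x_gv$, so positivity on $\bigoplus\pi(B_g)$ and on $\bigoplus M_g$ are equivalent. Put
$$
m_{g,h}=u_g^*c_{hg^{-1}}^*u_h=c_{g^{-1}h}^*u_g^*u_h\in Z,
$$
so that $m_{g,h}(y)=t_y(\delta_g^*\delta_h)$ for $g,h\in G_y$. If $\bar\phi$ is positive, then taking $x_g\in Zu_g$ and using faithfulness of $\psi$ we see that $(m_{g,h})$ is a positive matrix over $Z$. Hence every $t_y$ is positive.

Conversely, let all $t_y$ be positive. It suffices to show that the matrix $(c^*_{hg^{-1}})_{g,h\in D}$ is positive for every finite $D\subset G$. Its entries commute with $Z$, so we may cut it by a projection $z\in Z$ such that $zz_{hg^{-1}}\in\{0,z\}$ for all $g,h\in D$. The matrix then becomes block diagonal, with blocks given by the equivalence relation $z\le z_{hg^{-1}}$. Translating the index set of a block on the right, which does not change the entries, we may assume that $z\le z_g$ for all its indices $g$. Conjugation by the diagonal unitary $(zu_g)_g$ turns the block into the positive matrix $(zm_{g,h})$. This proves the claim.

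\emph{Step 4.} By Steps 1--3, every $\phi\in\KMS(\tau)$ comes from a unique invariant field. Conversely, an invariant field gives a positive functional $\bar\phi$ satisfying the KMS-identity. Its GNS-representation is by bounded operators, because $x^*x\in M_e$ for $x\in M_g$. It restricts to a Nica covariant representation of $X$, and the cyclic vector defines the required state on $\NT(X)$.
\end{proof}

\begin{corollary}\label{cor:extreme}
A trace $\tau$ is extremal in $T_\beta(A)$ if and only if $Z(M)\cap M_e=\C$. The extremal KMS$_\beta$-states on $\NT(X)$ are the extreme points of the sets $\KMS(\tau)$ with $\tau$ extremal.
\end{corollary}

\begin{proof}
The positive KMS-functionals dominated by multiples of $\psi$ are $\psi(z\,\cdot)$ with $z\in Z(M)_+$, see \cite[Proposition~5.3.29]{BR}. Such a functional is gauge-invariant if and only if $z\in M_e$. The first claim now follows from Corollary~\ref{cor:diagonal}.

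If $\tau$ is extremal, then $\KMS(\tau)$ is a face. If it is not, take a nontrivial projection $z\in Z(M)\cap M_e$. Then every $\phi\in\KMS(\tau)$ is the sum of the positive KMS-functionals defined by $\bar\phi(z\,\cdot)$ and $\bar\phi((1-z)\,\cdot)$, which are not proportional to $\phi$ on $B_e$.
\end{proof}

\section{Right-angled Artin monoids}\label{sec:Artin}

\subsection{Periodicity groups}

Assume that $\kappa$ is a homomorphism from $G$ into an abelian group such that
\begin{equation}\label{eq:control}
pP\cap qP\ne\emptyset\ \ \text{and}\ \ \kappa(p)=\kappa(q)\quad\Longrightarrow\quad p=q.
\end{equation}
For abelian $G$ one can take the identity map. For right-angled Artin groups the abelianization map works, as observed in~\cite{CL} and recalled below. Let $\Per(\tau)$ be the set of elements $\kappa(g)$ such that some state in $\KMS(\tau)$ is nonzero on $B_g$.

\begin{theorem}\label{thm:torus}
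Assume \eqref{eq:control}, and let $\tau$ be extremal in $T_\beta(A)$. Then $\Per(\tau)$ is a group, and it has a unitary representation $\gamma\mapsto U_\gamma$ in $Z(M)$ with the following property. For a probability measure $\nu$ on the dual group of $\Per(\tau)$ and $x\in B_g$, $\gamma=\kappa(g)$, put
$$
\phi_\nu(x)=\psi(U_\gamma^*x)\int\chi(\gamma)\,d\nu(\chi)\ \ \text{if}\ \gamma\in\Per(\tau),\qquad\phi_\nu(x)=0\ \ \text{otherwise}.
$$
Then $\nu\mapsto\phi_\nu$ is an affine bijection onto $\KMS(\tau)$. Consequently, the extremal KMS$_\beta$-states on $\NT(X)$ correspond bijectively to the pairs $(\tau,\chi)$, where $\tau$ is extremal in $T_\beta(A)$ and $\chi$ is a character of $\Per(\tau)$.
\end{theorem}

\begin{proof}
We first show that $C_k=0$ if $\kappa(k)=0$ and $k\ne e$. Let $c\in C_k$, $\xi\in X_p$ and $\eta\in X_q$, with $pq^{-1}=k$. Then $pP\cap qP=\emptyset$, so the range projection $\bar f_p\in M_e$ satisfies $\bar f_p\xi=\xi$ and $\eta^*\bar f_p=0$. It commutes with $c$ and lies in the centralizer of $\psi$. Hence
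$$
\psi(c^*\xi\eta^*)=\psi(\bar f_pc^*\xi\eta^*)=\psi(c^*\xi\eta^*\bar f_p)=0,
$$
and so $c=0$. It follows that $\kappa$ is injective on every $G_y$, and that the projections $z_g$ with a fixed value of $\kappa(g)$ are mutually orthogonal.

Let $M^\gamma=\{x\in M\mid xv\in\bigoplus_{\kappa(g)=\gamma}H_g\}$. These are the spectral subspaces of the action of a compact abelian group implemented by the unitaries $\sum_g\chi(\kappa(g))Q_g$. Put $Z^\gamma=Z(M)\cap M^\gamma$. For central $x$ the elements $E_g(x)$ satisfy \eqref{eq:inv}, so $E_g(x)\in C_g$. Hence $Z^0=Z(M)\cap M_e=\C$, by Corollary~\ref{cor:extreme}. Therefore every nonzero space $Z^\gamma$ is spanned by a unitary $U_\gamma$, and $\Lambda=\{\gamma\mid Z^\gamma\ne0\}$ is a group. The unitaries in these spaces form an abelian extension of $\Lambda$ by the circle. It splits, so we can choose $U_\gamma$ multiplicatively.

Let $\phi\in\KMS(\tau)$ have densities $c_g$. The series $c^\gamma=\sum_{\kappa(g)=\gamma}c_g$ converges strongly, since its terms are contractions with orthogonal supports. By \eqref{eq:inv}, $c^\gamma\in Z^\gamma$. So $c^\gamma=0$ for $\gamma\notin\Lambda$, and $c^\gamma=\overline{t(\gamma)}U_\gamma$ for a function $t$ on $\Lambda$. Positivity of $\bar\phi$ means that
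\begin{equation}\label{eq:form}
\sum_{\gamma,\gamma'}\psi\big((c^{\gamma'-\gamma})^*x_\gamma^*x_{\gamma'}\big)\ge0
\end{equation}
for finitely many $x_\gamma\in\sum_{\kappa(g)=\gamma}M_g$. As the $c^\gamma$ are central, this extends by continuity in $x_\gamma v$ to all $x_\gamma\in M^\gamma$. Taking $x_\gamma\in\C U_\gamma$, we see that $t$ is positive definite. By Bochner's theorem, $t(\gamma)=\int\chi(\gamma)\,d\nu(\chi)$ for a unique probability measure $\nu$.

Conversely, for a character $t=\chi$ of $\Lambda$ put $c^\gamma=\overline{\chi(\gamma)}U_\gamma$ and $c_g=E_g(c^{\kappa(g)})$. Then \eqref{eq:inv} holds. The sum \eqref{eq:form} splits over the cosets $\alpha+\Lambda$, and each coset contributes $\psi(b^*b)\ge0$, where $b=\sum_{\gamma\in\Lambda}\chi(\gamma)U_\gamma^*x_{\alpha+\gamma}$. So we get a state in $\KMS(\tau)$, and integration gives $\phi_\nu$. This also shows that $\Lambda=\Per(\tau)$. The last assertion follows from Corollary~\ref{cor:extreme}.
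\end{proof}

\subsection{Twisted traces}

To compute $\Per(\tau)$ we extend induction of traces to off-diagonal functionals. Let $\rho$ be a positive trace on $A$ such that all $F_r\rho$ are finite, and put $\|\xi\|_\rho=\rho(\langle\xi,\xi\rangle)^{1/2}$. A bounded functional $\Psi$ on $\K(X_q,X_p)$ is a \emph{twisted trace} if $\Psi(aT)=\Psi(Ta)$ for all $a\in A$. It is \emph{$\rho$-bounded}, with constant $C$, if $|\Psi(\theta_{\xi,\eta})|\le C\|\xi\|_\rho\|\eta\|_\rho$.

\begin{lemma}\label{lem:ind}
Let $\Psi$ be a $\rho$-bounded twisted trace on $\K(X_q,X_p)$ with constant $C$, and let $d\in P$. There is a unique bounded functional $\Ind_d\Psi$ on $\K(X_{dq},X_{dp})$ such that
$$
(\Ind_d\Psi)(L_\zeta TL_\lambda^*)=\Psi(T\langle\lambda,\zeta\rangle)\quad\text{for}\ \zeta,\lambda\in X_d,\ T\in\K(X_q,X_p).
$$
It is a $\rho$-bounded twisted trace with constant $C$, and its norm is at most $C\Tr^{dq}_\rho(1)$.
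\end{lemma}

\begin{proof}
The completion $\mathcal H_p$ of $X_p$ in $\|\cdot\|_\rho$ is a Hilbert space with commuting left and right $*$-actions of $A$. We have $\Psi(\theta_{\xi,\eta})=(V\xi,\eta)$ for a bimodule map $V\colon\mathcal H_p\to\mathcal H_q$ of norm at most $C$. As $\mathcal H_{dp}=X_d\otimes_A\mathcal H_p$, we get a bimodule map $V_d=1\otimes V$ with the same bound. For finite rank $T\colon X_{dq}\to X_{dp}$ put
$$
(\Ind_d\Psi)(T)=\lim\sum_\mu(V_dT\mu,\mu),\quad\mu\in X_{dq}.
$$
For $T=\theta_{\xi,\eta}$ the sums equal $(V_d\xi,u_i\eta)$, so the limit exists and equals $(V_d\xi,\eta)$. The sums are bounded by $C\|T\|\Tr^{dq}_\rho(1)$. All the assertions follow.
\end{proof}

\subsection{Computation of the periodicity group}

Let $P$ be the right-angled Artin monoid of a simple graph, $S$ its standard generating set, $G$ the corresponding group and $\kappa\colon G\to\bigoplus_S\Z$ the abelianization map. Call a pair $(p,q)$ \emph{independent} if every letter of $p$ is different from and commutes with every letter of $q$. By Levi's lemma for partially commutative monoids~\cite{CP}, a pair has a common right multiple if and only if it has the form $(dp,dq)$ with $(p,q)$ independent. Its least common multiple is then $dpq$, so $d$, $p$ and $q$ are unique. In particular, \eqref{eq:control} holds.

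Let $\I_\gamma$ be the finite set of independent pairs with $\kappa(p)-\kappa(q)=\gamma$. For $(p,q)\in\I_\gamma$, $\xi\in X_p$ and $\eta\in X_q$, we have $L_\eta^*L_\xi\in\K(X_q,X_p)$. So \eqref{eq:rev} becomes an eigenvalue equation for a single functional:
\begin{equation}\label{eq:eigen}
\Phi_{p,q}(\theta_{\xi,\eta})=w(p)\Phi_{p,q}(L_\eta^*L_\xi).
\end{equation}
We extend a finite tuple $(\Phi_{p,q})_{(p,q)\in\I_\gamma}$ of $\tau$-bounded twisted traces to a kernel by putting $\Phi_{dp,dq}=w(d)\Ind_d\Phi_{p,q}$, and zero for all other pairs. Put
$$
\Phi^J_{p,q}(T)=\sum_{K\subset J}(-1)^{|K|}\Phi_{pq_K,\,qq_K}(T\otimes1).
$$
The homomorphism $w$ factors through $\kappa$. If $w(\gamma)=1$, let $V_\gamma(\tau)$ be the space of tuples as above that satisfy \eqref{eq:eigen} and for which $\Phi^J_{p,q}$ is $\tau^J$-bounded for all $(p,q)\in\I_\gamma$ and all finite $J\subset S$, with a common constant. If $w(\gamma)\ne1$, put $V_\gamma(\tau)=0$.

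\begin{theorem}\label{thm:Artin}
Let $P$ be a right-angled Artin monoid and $\tau\in T_\beta(A)$.
\begin{itemize}
\item[(i)] For $\gamma\ne0$, the space $V_\gamma(\tau)$ is spanned by the tuples $(\Phi_{p,q})_{(p,q)\in\I_\gamma}$ coming from the states in $\KMS(\tau)$. In particular, $\tau$ has a unique KMS$_\beta$-extension if and only if $V_\gamma(\tau)=0$ for all $\gamma\ne0$.
\item[(ii)] If $\tau$ is extremal, then $\dim V_\gamma(\tau)\le1$ for $\gamma\ne0$, and $\Per(\tau)=\{0\}\cup\{\gamma\mid V_\gamma(\tau)\ne0\}$. If the graph is finite, then the extremal KMS$_\beta$-states extending $\tau$ form a torus whose dimension is at most the largest size of a clique.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\Phi$ be the kernel of a state in $\KMS(\tau)$. By \eqref{eq:rev} and Lemma~\ref{lem:scaling}(i), the $\Phi_{p,q}$ are twisted traces, they satisfy \eqref{eq:eigen} for independent pairs, and the part of $\Phi$ of degree $\gamma$ is the extension of its restriction to $\I_\gamma$. The Cauchy--Schwarz inequality for the form $\Phi(x_1f_{\Omega_J}x_2^*)$ on $X^+$, together with \eqref{eq:diag}, shows that $\Phi^J_{p,q}$ is $\tau^J$-bounded with constant $(w(p)w(q))^{1/2}$. So the tuple lies in $V_\gamma(\tau)$.

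Conversely, let $\Phi$ be the kernel extending a nonzero element of $V_\gamma(\tau)$. It satisfies \eqref{eq:rev}. Indeed, for $(p,q)\in\I_\gamma$, $\zeta,\lambda\in X_d$ and $a=\langle\lambda,\zeta\rangle$,
$$
\Phi(\zeta\xi(\lambda\eta)^*)=w(d)\Phi(\xi(a^*\eta)^*)=w(dp)\Phi(\eta^*a\xi)=w(dp)\Phi((\lambda\eta)^*\zeta\xi),
$$
and for all other pairs both sides vanish. Since $w(\gamma)=1$, the kernel $\Phi^*(b)=\overline{\Phi(b^*)}$ satisfies \eqref{eq:rev} as well.

By Lemma~\ref{lem:scaling}(i), $\Phi^J_{p,q}$ is a twisted trace and $\Phi^J_{dp,dq}=w(d)\Ind_d\Phi^J_{p,q}$. Apply Lemma~\ref{lem:ind} with $\rho=\tau^J\le\tau$ and use \eqref{eq:diag}. We get a constant $C$, independent of $d$ and $J$, such that
$$
|\Phi(\xi f_{\Omega_J}\eta^*)|\le C\,\psi(\xi f_{\Omega_J}\xi^*)^{1/2}\,\psi(\eta f_{\Omega_J}\eta^*)^{1/2}\quad\text{for}\ \xi\in X_{dp},\ \eta\in X_{dq},
$$
where $\psi$ also denotes the kernel of $\psi_\tau$. Every element of $P$ is the first entry of at most $|\I_\gamma|$ pairs $(dp,dq)$, and likewise for the second entry. As $\psi$ is diagonal, it follows that
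$$
|\Phi(xf_{\Omega_J}x^*)|\le C|\I_\gamma|\,\psi(xf_{\Omega_J}x^*)\quad\text{for all}\ x\in X^+.
$$
So for $\varepsilon=(2C|\I_\gamma|)^{-1}$ the kernel $\psi+\varepsilon(\Phi+\Phi^*)$ satisfies \eqref{eq:pos} for all finite $J\subset S$. By Theorem~\ref{thm:main} it defines a state in $\KMS(\tau)$, whose part of degree $\gamma$ is $\varepsilon\Phi$. The uniqueness statement follows, since by \eqref{eq:control} and \eqref{eq:rev} the part of degree $0$ of any KMS-state is diagonal.

(ii) The first two claims follow from (i) and Theorem~\ref{thm:torus}. For $\gamma\in\Per(\tau)$, the projections $z_g$ with $\kappa(g)=\gamma$ add up to $1$, because $U_\gamma$ is unitary. Hence any finitely many elements of $\Per(\tau)$ lie in $\kappa(G_y)$ for some $y$. The group $G_y$ is abelian, as $\kappa$ is injective on it. Its rank is at most the cohomological dimension of $G$, which is the largest size of a clique~\cite{Ch}. So $\Per(\tau)\subset\Z^S$ is free abelian of at most this rank.
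\end{proof}

\subsection{Free abelian monoids}

Let $P=\Z^n_+$, with standard generators $e_i$. Then $\I_\gamma$ consists of the single pair $(p,q)=(\gamma_+,\gamma_-)$ of positive and negative parts of $\gamma$. For a $\rho$-bounded twisted trace $\Psi$ on $\K(X_q,X_p)$, define the \emph{twisted transfer operators} by
$$
(F_r\Psi)(T)=(\Ind_r\Psi)(T\otimes1_r).
$$
This makes sense because $X_r\otimes_AX_p=X_p\otimes_AX_r$. For $\gamma=0$ these are the usual operators on traces.

Since $(F_r\Psi)(\theta_{\xi,\eta})=\lim\sum_\lambda(\Ind_r\Psi)(\theta_{\xi\lambda,\eta\lambda})$, the twisted trace $F_r\Psi$ is $F_r\rho$-bounded with the same constant. Evaluation on the operators $L_\zeta TL_\lambda^*$ shows that $\Ind_s(F_r\Psi)=(\Ind_{s+r}\Psi)(\,\cdot\otimes1_r)$, whence $F_sF_r=F_{s+r}$. Finally, with $\lambda\in X_p$,
\begin{equation}\label{eq:Fp}
(F_p\Psi)(\theta_{\xi,\eta})=\lim\sum_\lambda(\Ind_p\Psi)\big(L_\xi(L_\eta^*L_\lambda)L_\lambda^*\big)=\Psi(L_\eta^*L_\xi).
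\end{equation}

Put $R_r=w(r)F_r$. By \cite[Example~10.6]{ALN}, every $\tau\in T_\beta(A)$ is uniquely a sum, over the subsets $\Sigma\subset\{1,\dots,n\}$, of traces satisfying \eqref{eq:ALN} of the form
\begin{equation}\label{eq:Wold}
\sum_{r\in\Z_+^\Sigma}R_r\rho,\quad\text{where}\ \rho\ge0\ \text{and}\ R_{e_i}\rho=\rho\ \text{for all}\ i\notin\Sigma.
\end{equation}
For extremal $\tau$ only one summand is present.

\begin{corollary}\label{cor:abelian}
Let $\tau\in T_\beta(A)$ be extremal and given by \eqref{eq:Wold}. Then $\gamma\in\Per(\tau)$ if and only if $\gamma_i=0$ for all $i\in\Sigma$, $N(\gamma)^\beta=1$, and there is a nonzero $\rho$-bounded twisted trace $\Psi$ on $\K(X_{\gamma_-},X_{\gamma_+})$ such that
$$
F_{e_i}\Psi=N(e_i)^\beta\,\Psi\quad\text{for all}\ i\notin\Sigma.
$$
\end{corollary}

\begin{proof}
For $\gamma=0$ take $\Psi=\rho$, so assume $\gamma\ne0$. Identify $S$ with $\{1,\dots,n\}$. We have $\Phi^J=\prod_{i\in J}(1-R_{e_i})\Phi$, and by \eqref{eq:Fp} equation \eqref{eq:eigen} says that $R_{\gamma_+}\Phi=\Phi$. Also, $\tau^J=\sum_{r\in\Z_+^{\Sigma\setminus J}}R_r\rho$ if $J\subset\Sigma$, and $\tau^J=0$ otherwise.

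Given $\Psi$, put $\Phi=\sum_{r\in\Z^\Sigma_+}R_r\Psi$. By Cauchy--Schwarz, each tail of this series is bounded, with a fixed constant, with respect to the corresponding tail of \eqref{eq:Wold}. So the series converges in norm by Lemma~\ref{lem:ind}, and the $R_s$ can be applied to it termwise. Thus $R_{e_i}\Phi=\Phi$ for $i\notin\Sigma$, which gives \eqref{eq:eigen} and $\Phi^J=0$ for $J\not\subset\Sigma$. For $J\subset\Sigma$, the functional $\Phi^J=\sum_{r\in\Z_+^{\Sigma\setminus J}}R_r\Psi$ is $\tau^J$-bounded. As $\Phi^\Sigma=\Psi\ne0$, we get $V_\gamma(\tau)\ne0$.

Conversely, let $0\ne\Phi\in V_\gamma(\tau)$. Then $\Psi=\Phi^\Sigma$ is $\rho$-bounded. For $i\notin\Sigma$ we have $\tau^{\{i\}}=0$, so $R_{e_i}$ fixes $\Phi$ and $\Psi$. If some coordinate of $r$ in $\Sigma$ tends to infinity, then $R_r\tau\to0$ and hence $R_r\Phi\to0$ on finite rank operators. Therefore $\prod_{i\in\Sigma}(1-R_{me_i})\Phi\to\Phi$ as $m\to\infty$. These functionals are finite sums of terms $R_r\Psi$, so $\Psi\ne0$. The same convergence, together with $R_{m\gamma_+}\Phi=\Phi$, shows that $\gamma_i\le0$ for $i\in\Sigma$. Applying this to $-\gamma\in\Per(\tau)$ we get $\gamma_i=0$.
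\end{proof}

\section{Some examples}\label{sec:examples}

\begin{example}
Let $P=\Z^2_+$ and $A=\C$. Let $X$ be defined by $X_{e_1}=\C^m$, $X_{e_2}=\C^n$ and an arbitrary unitary $X_{e_1}\otimes X_{e_2}\to X_{e_2}\otimes X_{e_1}$, with $m,n\ge2$. Take $N(e_1)=m$, $N(e_2)=n$ and $\beta=1$, so that $\Sigma=\emptyset$.

A twisted trace has the form $\Tr(V\,\cdot)$ with $V\colon X_{\gamma_+}\to X_{\gamma_-}$, and $R_{e_i}$ sends $V$ to the normalized partial trace of $1\otimes V$ over the right factor $X_{e_i}$. This partial trace gives the orthogonal projection onto the operators $V'\otimes1$, while $1\otimes V$ and $V\otimes1$ have the same Hilbert--Schmidt norm. So $V$ is fixed if and only if $1\otimes V=V\otimes1$.

Hence there are two cases. If this equation has a nonzero solution for both $i=1,2$ in some degree $\gamma\ne0$ with $m^{\gamma_1}n^{\gamma_2}=1$, then the extremal KMS$_1$-states form a circle. Otherwise there is a unique KMS$_1$-state. For unitaries that permute the standard bases this is the case of single-vertex $2$-graphs, covered by~\cite{HLRS}.
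\end{example}

\begin{example}
Let $P$ be a braid monoid, $G$ the braid group, $X_p=\C$ and $\beta=0$. Then $M$ is the group von Neumann algebra of $G$, $M_e=\C$ and $G_y=G$. The set $\KMS(\tau)$ consists of all tracial states on $C^*(G)$. So for general $P$ the traces on group algebras in Theorem~\ref{thm:fibre} cannot be replaced by a more explicit list without classifying the characters of such groups.
\end{example}

\begin{example}
For every finitely generated Artin monoid, Theorem~\ref{thm:main} can be applied with a finite set $S$. But $S$ cannot always be taken to be the set of atoms, even for gauge-invariant states. Consider the monoid of type $\tilde A_2$,
$$
P=\langle a,b,c\mid aba=bab,\ bcb=cbc,\ aca=cac\rangle^+.
$$
We claim that $aP\cap bcP=\emptyset$. If $x$ lies in this set, then $x\in aP\cap bP=babP$, so $b^{-1}x\in cP\cap abP$. Permuting the letters, we get a shorter element of $aP\cap bcP$, and the claim follows by induction on the length. In particular, the three atoms have no common multiple.

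Let $A=\C$, $X_p=(\C^2)^{\otimes|p|}$ with the concatenation product, $N(p)=2^{|p|}$ and $\beta=1$. Then $w(p)F_p\tau=\tau$ for all $p$. For sets $J$ of one, two and three atoms, $\tau^J(1)$ equals $0$, $0$ and $1-3+3=1$, respectively. However, $\tau^{\{a,bc\}}(1)=1-1-1<0$. So all the inequalities indexed by atoms hold, but there is no KMS$_1$-state.
\end{example}

\end{document}
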